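# A short proof that the squares of the reflecting forms span the quadratic forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marin proved that the squares of the linear forms defining the reflecting hyperplanes of an irreducible complex reflection group span all quadratic forms. We prove this in a few lines, directly from the definition of irreducibility. We also give short proofs of the other two theorems of his paper, on a periodic family of braid group representations and on the equivariance of the squaring map.

## 1. The theorem and previous work

Let $V$ be a complex vector space of dimension $n\ge1$. Let $W\subset \mathrm{GL}(V)$ be a finite group generated by reflections, that is, by elements whose fixed space is a hyperplane. Let $\mathcal A$ be the set of hyperplanes of the reflections in $W$, and assume $\bigcap\mathcal A=0$. For each $H\in\mathcal A$ choose $\alpha_H\in V^*$ with kernel $H$. The group acts on functions by $(wf)(x)=f(w^{-1}x)$, so $w\alpha_H$ is a nonzero multiple of $\alpha_{wH}$.

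The arrangement $\mathcal A$ is *reducible* if it is a nontrivial product. This means that $V=V_1\oplus V_2$ with $V_1,V_2\neq0$ and that every $H\in\mathcal A$ contains $V_1$ or $V_2$.

**Theorem 1** (Marin [M, Theorem 4.2, with Proposition 3.1]). *The following are equivalent:*

* *(a) $W$ acts irreducibly on $V$;*
* *(b) the squares $\alpha_H^2$, for $H\in\mathcal A$, span $S^2V^*$;*
* *(c) $\mathcal A$ is irreducible.*

*In particular, these conditions imply $|\mathcal A|\ge n(n+1)/2$.*

**Previous proofs.** The substance is (a)⇒(b). The only earlier proof I know for all complex reflection groups is Marin's, an induction on $n$ with the following steps:

1. Construct a basis of roots whose non-orthogonality graph is connected.
2. Deduce that $W$ has an irreducible parabolic subgroup of rank $n-1$. It is a reflection group by Steinberg's fixed point theorem [S].
3. Treat rank two separately.
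4. Split $S^2V^*$ into three summands under the parabolic subgroup, and obtain them in turn.

For Weyl groups, De Medts and Rehren [DR, Lemma 3.3] give a short proof by induction on distance in the Dynkin diagram. It uses simple roots and roots supported on paths in the diagram.

**What is new.** The theorems in this note are Marin's, and the contribution is their proofs. The new observation for Theorem 1 is the following. Fix a single reflecting form $\alpha$. Then the linear forms $\beta$ for which $\alpha\beta$ lies in the span of the squares make up a subspace that is stable under *all* of $W$, although $W$ moves $\alpha$.

This replaces all four steps above. The proof needs no induction, graph, parabolic subgroup or theorem of Steinberg. From [M] we keep two elementary devices: expanding a square to obtain a product, and applying irreducibility to a stable subspace.

Section 2 contains the whole proof of Theorem 1. Section 3 is independent of it and treats the two remaining theorems of [M].

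## 2. Proof of Theorem 1

Let $Q\subset S^2V^*$ be the span of the $\alpha_H^2$. It is $W$-stable.

**(a)⇒(b).** Fix $\alpha=\alpha_H$ and put
$$U=\{\beta\in V^*:\ \alpha\beta\in Q\}.$$
Let $s\in W$ be a reflection with hyperplane $K$, and put $\gamma=\alpha_K$. For every $\beta\in V^*$ the form $s\beta-\beta$ vanishes on $K$, so it is a multiple of $\gamma$. We claim that $sU\subset U$.

* If $s\alpha=\alpha$, then for $\beta\in U$ we have $\alpha\cdot s\beta=s(\alpha\beta)\in Q$, so $s\beta\in U$.
* Otherwise $s\alpha=\alpha+c\gamma$ with $c\ne0$, and
$$2c\,\alpha\gamma=(s\alpha)^2-\alpha^2-c^2\gamma^2\in Q.$$
So $\gamma\in U$, and $sU\subset U+\mathbb C\gamma=U$.

Thus $U$ is $W$-stable. It contains $\alpha$, and $V^*$ is irreducible because $V$ is, so $U=V^*$. Hence $\alpha_HV^*\subset Q$ for every $H$. The $\alpha_H$ span $V^*$, so $Q=S^2V^*$.

The other two implications are routine.

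**(b)⇒(c).** Suppose that $\mathcal A$ is a product along $V=V_1\oplus V_2$. Each $\alpha_H$ lies in $V_1^*$ or $V_2^*$. So $Q\subset S^2V_1^*\oplus S^2V_2^*$, which omits the nonzero summand $V_1^*\otimes V_2^*$ of $S^2V^*$.

**(c)⇒(a).** If $W$ is reducible, Maschke's theorem gives $V=V_1\oplus V_2$ with both summands nonzero and $W$-stable. For a reflection $s\in W$, the map $s-1$ preserves both summands and has rank one, so it vanishes on one of them. Thus every $H\in\mathcal A$ contains $V_1$ or $V_2$. ∎

**Remark.** The proof of (a)⇒(b) uses neither the finiteness of $W$ nor the diagonalizability of reflections. It works unchanged over any field of characteristic different from $2$, for any nontrivial irreducible subgroup of $\mathrm{GL}(V)$ generated by elements whose fixed space is a hyperplane. In characteristic $2$, statement (b) fails for $n\ge2$, because squaring is additive.

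## 3. Periodicity and equivariance

Call $\zeta\in\mathbb C$ a *multiplier* if $w\alpha_H=\zeta\alpha_H$ for some $w\in W$ and $H\in\mathcal A$. Multipliers are roots of unity. Marin's integer $\kappa=\kappa(W)$ is the least common multiple of their orders. A reflection of order $d$ gives a multiplier of order $d$, so $\kappa\ge2$.

Both remaining theorems rest on one normalization. Beck [B, §2] uses the invariance of a suitable power of $\alpha_H$ under the stabilizer of $H$. We transport such a power along the orbit of $H$, as in Frobenius reciprocity.

**Lemma.** *Let $m\ge1$. The forms $\alpha_H$ can be chosen so that $(w\alpha_H)^m=\alpha_{wH}^m$ for all $w$ and $H$ if and only if $\kappa$ divides $m$.*

*Proof.* For necessity, take $wH=H$. Conversely, suppose that $\kappa\mid m$. Choose one hyperplane $H$ in each orbit. For each $K$ in that orbit choose $g_K\in W$ with $g_KH=K$, taking $g_H=1$, and put $\alpha_K=g_K\alpha_H$. The element $g_{wK}^{-1}wg_K$ stabilizes $H$. Hence $w\alpha_K=\zeta\alpha_{wK}$ for a multiplier $\zeta$, and $\zeta^m=1$. ∎

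### 3.1. The period

We recall Marin's family of representations. Let $\mathbb C\mathcal A$ be the permutation module with basis $(v_H)_{H\in\mathcal A}$. The group $W$ acts freely on the connected space $X=V\setminus\bigcup\mathcal A$, by [S]. Fix $z\in X$ and let $B=\pi_1(X/W)$, based at the image of $z$.

An element $\sigma\in B$ lifts to a path $\ell$ in $X$ from $z$ to $wz$, for a unique $w\in W$. Put $c_H(\sigma)=\int_\ell d\alpha_H/\alpha_H$. This does not depend on the scaling of $\alpha_H$, and
$$e^{c_H(\sigma)}=\frac{\alpha_H(wz)}{\alpha_H(z)}.\tag{1}$$
For $h\in\mathbb C$, the monodromy representation $R_h$ of $B$ on $\mathbb C\mathcal A$ is
$$R_h(\sigma)\,v_H=e^{h\,c_{wH}(\sigma)}\,v_{wH}.\tag{2}$$

We compose loops from left to right, so that $c_H(\sigma\tau)=c_H(\sigma)+c_{w^{-1}H}(\tau)$ and (2) is a homomorphism. With the opposite convention the diagonal factor stands to the right of the permutation, as in [M], and $\sigma$ acts by $R_{-h}(\sigma)^{-1}$. This change does not affect the following statement.

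**Theorem 2** ([M, Theorem 5.5]). *For all $h\in\mathbb C$ we have $R_{h+\kappa}\simeq R_h$. If $R_t\simeq R_0$ with $t\in\mathbb C$, then $t\in\kappa\mathbb Z$.*

Marin first proves that the orbit summands of $R_h$ are irreducible for $h\notin\mathbb Z$. He deduces that $R_h$ is semisimple, and then compares characters. We write down an isomorphism instead. The trace argument for the second assertion is essentially his.

*Proof.* Choose the forms as in the Lemma with $m=\kappa$. Then $\alpha_{wH}(wz)^\kappa=\alpha_H(z)^\kappa$, so (1) gives
$$e^{\kappa\,c_{wH}(\sigma)}=\frac{\alpha_H(z)^\kappa}{\alpha_{wH}(z)^\kappa}.$$
By (2), the invertible diagonal map $D:v_H\mapsto\alpha_H(z)^\kappa v_H$ therefore satisfies $D\,R_{h+\kappa}(\sigma)=R_h(\sigma)\,D$ for all $\sigma$.

Now suppose $R_t\simeq R_0$. A loop in $X$ winding once around $H$ has $w=1$ and $c_H=2\pi i$. It acts trivially in $R_0$, hence also in $R_t$, so $t\in\mathbb Z$.

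Take any $w\in W$, and let $\sigma$ be given by a path from $z$ to $wz$. When $wH=H$, write $w\alpha_H=\zeta_H\alpha_H$, so that $e^{c_H(\sigma)}=\zeta_H^{-1}$ by (1). Equality of the traces of $R_t(\sigma)$ and $R_0(\sigma)$ reads
$$\sum_{H:\,wH=H}\zeta_H^{-t}=\sum_{H:\,wH=H}1 .$$
Each term on the left has modulus $1$, so each equals $1$. Thus $\zeta^t=1$ for every multiplier $\zeta$, and $\kappa\mid t$. ∎

### 3.2. Equivariance

Define $\Phi:\mathbb C\mathcal A\to S^2V^*$ by $\Phi(v_H)=\alpha_H^2$.

**Theorem 3** ([M, Theorem 6.4], stated there for irreducible $W$).

1. *The forms $\alpha_H$ can be chosen so that $\Phi$ is $W$-equivariant if and only if $\kappa=2$.*
2. *For irreducible $W$, this happens exactly when $W$ is a Coxeter group (that is, a real reflection group), $G_{12}$ or $G_{24}$.*

Marin computes $\kappa$ for the infinite series and for all 34 exceptional groups. He then checks explicit systems of 12 and 21 forms for $G_{12}$ and $G_{24}$. Finer tables appear in [B]. In fact part 1 needs no classification.

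*Proof of part 1.* This is the Lemma with $m=2$, since $\kappa\ge2$. ∎

Part 2 is a statement about the Shephard–Todd list, and only here do we use that list. We need the following standard facts (see [ST], [LT] and the tables in [BMR]).

* An irreducible non-real reflection group is one of the following:
  * a cyclic group of order at least $3$, in rank one;
  * a group $G(m,p,n)$ with $m\ge3$, $n\ge2$, $p\mid m$ and $(p,n)\ne(m,2)$;
  * one of 28 exceptional groups.

  Here $G(m,p,n)$ consists of the monomial matrices whose nonzero entries are $m$-th roots of unity with product an $(m/p)$-th root of unity.
* Each of these 28 groups has centre of order at least $3$, except $G_4$, $G_{12}$, $G_{24}$ and $G_{33}$.
* $G_4$ contains a reflection of order $3$, and $G_{33}$ contains $G(3,3,3)$ as a reflection subgroup. The groups $G_{12}$ and $G_{24}$ are realized over $\mathbb Q(\sqrt{-2})$ and $\mathbb Q(\sqrt{-7})$ respectively.

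*Proof of part 2.* If $W$ is realized over a subfield $F\subset\mathbb C$, the $\alpha_H$ can be taken with coefficients in $F$, so all multipliers lie in $F$. The only roots of unity in $\mathbb R$, $\mathbb Q(\sqrt{-2})$ and $\mathbb Q(\sqrt{-7})$ are $\pm1$. So $\kappa=2$ for the groups listed.

For every other group we exhibit a multiplier of order at least $3$. A reflection or a scalar of order at least $3$ gives one. The centre of an irreducible group is a cyclic group of scalars, so only $G(m,p,n)$ and $G_{33}$ remain. Let $\zeta$ have order $m\ge3$.

* If $n\ge3$, then $\mathrm{diag}(\zeta,\zeta,\zeta^{-2},1,\dots,1)\in G(m,p,n)$ multiplies the reflecting form $x_1-x_2$ by $\zeta^{-1}$. The case of $G(3,3,3)$ also settles $G_{33}$.
* If $n=2$, then $p<m$, so $x_1$ is a reflecting form. The element $\mathrm{diag}(\zeta,\zeta^{-1})$ multiplies it by $\zeta^{-1}$. ∎
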